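# Homogeneous C\*-algebras that are not twisted groupoid C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a separable unital C\*-algebra, all of whose irreducible representations have dimension 2, that is not the full or reduced C\*-algebra of any twisted locally compact Hausdorff groupoid. We also construct a separable unital C\*-algebra, with irreducible representations of dimension at most 2, that is not even Morita equivalent to the C\*-algebra of a twisted étale Hausdorff groupoid. The method is to run Clark's comparison of the orbit space with the spectrum in reverse.

## 1. The problem and the results

Is every separable C\*-algebra, or at least every separable nuclear one, a twisted groupoid C\*-algebra? We show that the answer is no.

As in Clark's paper [C], **all groupoids are locally compact and Hausdorff and have a Haar system**. We do not assume second countability, amenability, or any condition on the isotropy. A *twisted groupoid algebra* means the completion of the convolution algebra of a twisted groupoid in any C\*-norm dominating the reduced norm. This includes the full and reduced algebras.

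### Previous results

Large classes of algebras have groupoid models.

* Every separable C\*-algebra with a Cartan subalgebra is a twisted étale groupoid algebra (Kumjian [K], Renault [R]).
* Every classifiable simple C\*-algebra has a Cartan subalgebra (X. Li [L]).
* Every separable continuous-trace algebra (Raeburn–Taylor [RT]), and more generally every separable Fell algebra (an Huef–Kumjian–Sims [HKS]), is Morita equivalent to a twisted étale groupoid algebra.

The best negative results known to me are the following.

* Buss and Sims [BS] showed that *untwisted* groupoid algebras are isomorphic to their opposites, so some C\*-algebras have no untwisted model. This obstruction does not apply to twists.
* Some homogeneous algebras over spheres have no Cartan subalgebra (see Li–Renault [LR]). The absence of a Cartan subalgebra does not exclude models with isotropy. For example, $C_r^*(\mathbb F_2)$ has none either.
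* Buss, Garcia and Pacheco [BGP] showed that $B(\ell^2)$ is not the *reduced* algebra of a twisted *étale* groupoid. This algebra is neither separable nor nuclear.

This account is from memory, as I could not consult the literature.

### New results

**Theorem A.** *There is a separable unital 2-homogeneous C\*-algebra with three-dimensional spectrum that is not isomorphic to any twisted groupoid algebra.*

*More precisely, let $S$ be a simply connected finite CW complex with more than one point. There are a compact metrizable space $X\supset S$ with $\dim X=\dim S$ and a retraction $\kappa:X\to S$ with the following property. For every locally trivial bundle $\mathcal A$ over $S$ with fibre the C\*-algebra $M_n$, the section algebra $C(X,\kappa^*\mathcal A)$ is a twisted groupoid algebra if and only if*
$$\mathcal A\cong\operatorname{End}(V_1\oplus\dots\oplus V_n)$$
*for some line bundles $V_1,\dots,V_n$.*

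**Theorem B.** *There is a separable unital C\*-algebra $A'$, with Hausdorff spectrum and irreducible representations of dimension at most 2, that is not Morita equivalent to any twisted groupoid algebra of an étale groupoid. In particular, $A'\otimes\mathcal K$ has no Cartan subalgebra.*

Both algebras are type I, so they are nuclear and satisfy the UCT. The theorems locate exactly where realization fails in the hierarchy considered in [C]:
$$\text{continuous trace}\subset\text{Fell}\subset\text{bounded trace}\subset\text{CCR}\subset\text{GCR}.$$
Realization up to isomorphism already fails in the first class. Étale realization up to Morita equivalence holds in the first two classes by [HKS], and fails in the third by Theorem B.

### Method

The key idea of [C] is to locate each irreducible representation over an orbit closure, and to use the regular representations $L^u$ to compare the topologies of the spectrum and the orbit space. For principal groupoids with closed orbits, the two spaces are homeomorphic.

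With isotropy one obtains only a map $p$ from the spectrum to the orbit space. It can collapse a great deal, as $C(\mathbb T)=C^*(\mathbb Z)$ shows. We design a spectrum that forces $p$ to be a homeomorphism on a prescribed subset, *for every possible groupoid model*. Over that subset, a counting argument splits the matrix bundle into lines. Failure to split is the obstruction used for Cartan subalgebras in [LR].

### Conventions and standard facts

We regard a twist as a Fell line bundle $\mathcal L$ over $G$. This is a Hermitian line bundle with continuous associative products $\mathcal L_\alpha\times\mathcal L_\beta\to\mathcal L_{\alpha\beta}$ and involutions $\mathcal L_\gamma\to\mathcal L_{\gamma^{-1}}$. It equals $G^0\times\mathbb C$ over the units and satisfies $|ab|=|a||b|$ and $a^*a=|a|^2$.

Write $G_u=s^{-1}(u)$, let $\lambda_u$ be the right Haar measure on $G_u$, let $[u]$ be the orbit of $u$, and let $\Gamma_u$ be the isotropy group. The operations on $C_c(G;\mathcal L)$ are
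$$(f*g)(\gamma)=\int f(\gamma\eta^{-1})g(\eta)\,d\lambda_{s(\gamma)}(\eta),\qquad f^*(\gamma)=f(\gamma^{-1})^*.$$
Left convolution defines a nondegenerate representation $L^u$ on $L^2(G_u,\lambda_u;\mathcal L)$. The reduced norm is $\sup_u\|L^u(f)\|$.

We use the following standard facts [D, RW].

* The CCR property passes to quotients, corners and Morita equivalent algebras.
* Restriction identifies the spectrum of an algebra with that of any full corner.
* Morita equivalent algebras are complementary full corners of a linking algebra.
* If the spectrum is Hausdorff, the functions $\pi\mapsto\|\pi(b)\|$ are continuous on it.

## 2. A unit forces the groupoid to be étale

For groups the next lemma is classical.

**Lemma 1.** *If a twisted groupoid algebra $B$ of $(G,\mathcal L)$ is unital, then $G$ is étale. Moreover, $B$ is a twisted groupoid algebra of $(G,\mathcal L)$ for the counting measures.*

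*Proof.* Choose $f\in C_c(G;\mathcal L)$ with $\|f-1\|<1/4$. Then $\|L^u(f)-I\|<1/4$ for all $u$.

Let $V\subset G_u$ be open and relatively compact. The compression of $L^u(f)$ to $L^2(V)$ is invertible. It is also compact, because its kernel is continuous on $\overline V\times\overline V$. So $L^2(V)$ is finite-dimensional. Since $\lambda_u$ has full support, $V$ is finite.

Thus $G_u$ is discrete and $w(u):=\lambda_u(\{u\})>0$. Invariance gives $\lambda_{s(\gamma)}(\{\gamma\})=w(r(\gamma))$. The matrix entries of the operators $L^u(f)-I$ now give
$$|f(u)w(u)-1|<\tfrac14\quad(u\in G^0),\qquad |f(\gamma)|\sqrt{w(r(\gamma))w(s(\gamma))}<\tfrac14\quad(\gamma\notin G^0).$$
Hence $f$ vanishes nowhere on $G^0$, and $|f(\gamma)|^2<\frac19|f(r(\gamma))||f(s(\gamma))|$ off $G^0$. It follows that
$$G^0=\{\gamma:|f(\gamma)|^2>\tfrac12|f(r(\gamma))||f(s(\gamma))|\},$$
which is open. By continuity of $(\alpha,\beta)\mapsto\alpha\beta^{-1}$, the map $s$ is then locally injective. It is open because $G$ has a Haar system. So $G$ is étale.

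Continuity of the Haar system, applied to functions in $C_c(G^0)$, shows that $w$ is continuous. The map $g\mapsto g\sqrt{(w\circ r)(w\circ s)}$ is a \*-isomorphism onto the convolution algebra for the counting measures. The unitaries $\xi\mapsto\xi\sqrt{w\circ r}$ intertwine the regular representations. ∎

## 3. The map from the spectrum to the orbit space

In this section $G$ is étale with counting measures, and $B$ is a twisted groupoid algebra of $(G,\mathcal L)$. **We assume that $B$ is CCR with Hausdorff spectrum $X$.** For each $x\in X$, fix an irreducible representation $\pi_x$ on $H_x$ in the class $x$.

What follows is a twisted, non-principal form of the analysis in [C] and its sequel [C2]. We prove it directly, to avoid countability assumptions and to cover all completions.

The algebra $C_c(G^0)$ is a union of C\*-algebras, so it has only one C\*-norm. Its closure in $B$ is therefore $D=C_0(G^0)$, which contains an approximate unit for $B$. Put
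$$H_x(v)=\{\xi\in H_x:\pi_x(h)\xi=h(v)\xi\text{ for all }h\in D\},\qquad O_x=\{v\in G^0:H_x(v)\ne0\}.$$
Since $\pi_x(D)$ is a nondegenerate commutative algebra of compact operators, $H_x=\bigoplus_vH_x(v)$.

If $C\subset G^0$ is compact, choosing $h\in D$ equal to 1 on $C$ shows that $\bigoplus_{v\in C}H_x(v)$ is finite-dimensional. In particular, $O_x$ is closed and discrete.

Let $f$ be supported in an open bisection $U$, and let $\xi\in H_x(v)$. Then
$$\|\pi_x(f)\xi\|^2=(f^**f)(v)\|\xi\|^2.$$
This equals $|f(\gamma)|^2\|\xi\|^2$ if $U\cap G_v=\{\gamma\}$, and it is zero if $U\cap G_v=\emptyset$. In the first case there are two consequences.

* We have $\pi_x(f)\xi\in H_x(r(\gamma))$. To see this, apply the identity to $h*f-h(r(\gamma))f$ for $h\in C_c(G^0)$.
* The vector $\pi_x(f)\xi$ depends on $f$ only through $f(\gamma)$. Indeed, suppose $f'$ is supported in an open bisection $U'\ni\gamma$ and $f'(\gamma)=f(\gamma)$. Apply the identity to $(f-f')*h$, where $h\in C_c(s(U\cap U'))$ and $h(v)=1$.

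So each $a\in\mathcal L_\gamma$ defines an operator $T_x(a):H_x(s(\gamma))\to H_x(r(\gamma))$. The assignment $T_x$ preserves products and adjoints, and $T_x(a)$ is unitary when $|a|=1$. A partition of unity gives
$$\pi_x(f)\xi=\sum_{\gamma\in G_v}T_x(f(\gamma))\xi\qquad(f\in C_c(G;\mathcal L),\ \xi\in H_x(v)).\tag{1}$$
Thus $O_x$ is invariant, and by irreducibility it is a single orbit. Define
$$p:X\to G^0/G,\qquad p(x)=O_x.$$
Let $C_u$ denote the reduced twisted group algebra of $(\Gamma_u,\mathcal L|_{\Gamma_u})$.

**Proposition 2.**

1. *The map $p$ is continuous, open and surjective.*
2. *The fibre $p^{-1}([u])$ is homeomorphic to the spectrum of $C_u$. The point $x$ corresponds to the representation given by $T_x$ on $H_x(u)$.*
3. *If this fibre has a relatively isolated point, then $\Gamma_u$ and the fibre are finite.*

*Proof.* **Surjectivity.** Extend evaluation at $u$ from $D$ to a pure state of $B$. Its GNS vector lies in $H_x(u)$ for the corresponding $x$. So $p$ is onto, and every orbit is closed and discrete.

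**The isotropy is amenable.** Fix $u$. Choose $h\in C_c(G^0)$ with $0\le h\le1$, $h(u)=1$, and $h=0$ on $[u]\setminus\{u\}$. Then $P=L^u(h)$ is the projection onto $\ell^2(\Gamma_u;\mathcal L)$, and $PL^u(f)P$ is convolution by $f|_{\Gamma_u}$. Hence
$$PL^u(B)P=C_u.$$
So $C_u$ is unital and CCR, and it has a finite-dimensional irreducible representation $\rho$.

Describe the twist on $\Gamma_u$ by a 2-cocycle $\sigma$. Then $\rho$ is weakly contained in the $\sigma$-regular representation $\mathrm{reg}_\sigma$. The trivial representation is contained in $\rho\otimes\bar\rho$, hence weakly contained in $\mathrm{reg}_\sigma\otimes\bar\rho$. By Fell absorption, the latter is a multiple of the ordinary regular representation. So $\Gamma_u$ is amenable. The full and reduced twisted algebras of an amenable discrete group coincide [Z], so $C_u$ is also the full twisted group algebra.

**The fibres.** We claim that
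$$p(x)=[u]\iff\ker L^u\subset\ker\pi_x.\tag{2}$$
Suppose $p(x)=[u]$, and take a unit vector $\xi\in H_x(u)$. By (1) and the previous step,
$$|\langle\pi_x(f)\xi,\xi\rangle|=\Big|\sum_{\gamma\in\Gamma_u}\langle T_x(f(\gamma))\xi,\xi\rangle\Big|\le\|f|_{\Gamma_u}\|_{C_u}\le\|L^u(f)\|.$$
So this vector state vanishes on the ideal $\ker L^u$. Since $\xi$ is cyclic, so does $\pi_x$.

Conversely, suppose $\ker L^u\subset\ker\pi_x$. Then $\pi_x$ kills every element of $D$ that vanishes on the closed set $[u]$, so $O_x=[u]$. This proves (2).

By (2), the fibre is the spectrum of $L^u(B)$. For each $x$ in the fibre, $\pi_x(h)$ is the nonzero projection onto $H_x(u)$. So $P$ is full in $L^u(B)$, and assertion 2 follows.

**Continuity.** If $U\subset G^0$ is open and invariant, then $p^{-1}(U/G)=\{x:\pi_x(C_0(U))\ne0\}$, which is open.

**Openness.** Let $W\subset X$ be the open set corresponding to an ideal $J$. By (2), $[u]\in p(W)$ if and only if $L^u(J)\ne0$. Since $\delta_u$ is cyclic for $L^u$, this holds if and only if
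$$\langle L^u(b)\delta_u,\delta_u\rangle\ne0\quad\text{for some }b\in J.$$
For fixed $b$, this coefficient is continuous in $u$, being a uniform limit of functions $f|_{G^0}$ with $f\in C_c(G;\mathcal L)$. So $p(W)$ is open.

**Isolated points.** An isolated point of the Hausdorff spectrum of $C_u$ gives a direct summand $J$ of $C_u$ that is a matrix algebra. Then $J\delta_u$ is a nonzero finite-dimensional invariant subspace of $\ell^2(\Gamma_u;\mathcal L)$. The projection onto it commutes with the twisted translations, so its diagonal entries are all equal. Their sum is finite and nonzero. Hence $\Gamma_u$ is finite, and $C_u$ has finite spectrum. ∎

## 4. A space that forces injectivity

Let $M$ be a nonempty compact metrizable space without isolated points. Choose a sequence $(m_k)_{k\ge1}$ that visits every nonempty open subset of $M$ infinitely often.

For $k\ge1$, take the countable compact ordinal space $[0,\omega^k]$ and glue its top point to an endpoint of an arc. Call the resulting space $Z_k$ and the gluing point $z_k$. Let $Z^+=\{*\}\cup\bigsqcup_kZ_k$ be the one-point compactification of the disjoint union. Define
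$$\widetilde M=(M\times\{*\})\cup\bigcup_{k\ge1}(\{m_k\}\times Z_k)\subset M\times Z^+.$$
This set is closed, so it is compact and metrizable. We regard $M$ and the $Z_k$ as subsets of it. The following properties are immediate.

* The first coordinate is a retraction $\kappa:\widetilde M\to M$.
* Each $Z_k$ is clopen.
* Every neighbourhood of a point of $M$ contains $Z_k$ for infinitely many $k$.

The countable closed sum theorem of dimension theory gives $\dim\widetilde M=\max(\dim M,1)$.

**Proposition 3.** *Let $p$ be a continuous open map from $\widetilde M$ onto any topological space. Suppose every fibre with a relatively isolated point is finite. Then $p^{-1}(p(x))=\{x\}$ for all $x\in M$.*

*Proof.* Call a set *saturated* if it is a union of fibres. We make three observations.

(a) *The closure of a saturated set is saturated.* Indeed, $\overline{p^{-1}(T)}=p^{-1}(\overline T)$ for continuous open maps.

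(b) *If $F$ is saturated, so is the set of isolated points of $F$.* Suppose $U$ is open and $U\cap F=\{x\}$. Then $x$ is isolated in its fibre, so the fibre is finite. Since $F$ is saturated, this fibre equals $F\cap p^{-1}(p(U))$, which is open in $F$. All its points are therefore isolated in $F$.

(c) *The set of points whose fibre is a singleton is closed.* Suppose $x\ne y$ and $p(x)=p(y)$. Choose disjoint open sets $U\ni x$ and $V\ni y$. Then $U\cap p^{-1}(p(V))$ is a neighbourhood of $x$ in which no point has a singleton fibre.

For $j\ge0$, let $R_j$ be the set of isolated points of $\widetilde M\setminus\bigcup_{i<j}R_i$. By (a), (b) and induction, all the sets $R_j$ and $\overline{R_j}$ are saturated.

No point of $M$ or of an arc lies in any $R_j$, since these sets have no isolated points. The set $[0,\omega^l)\subset Z_l$ is open in $\widetilde M$. Thus $R_j\cap Z_l$ consists of the ordinals below $\omega^l$ of Cantor–Bendixson rank $j$. Such ordinals exist exactly when $j<l$. In that case their closure in $[0,\omega^l]$ consists of all points of rank at least $j$. Therefore
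$$\overline{R_j}\cap Z_l=\begin{cases}\emptyset,&l\le j,\\ \{z_l\}\cup\bigcup_{i\ge j}(R_i\cap Z_l),&l>j.\end{cases}$$
Also $M\subset\overline{R_j}$ for every $j$. It follows that
$$\overline{R_{k-1}}\setminus\big(R_{k-1}\cup\overline{R_k}\big)=\{z_k\}.$$
So each $\{z_k\}$ is saturated. Every point of $M$ lies in the closure of $\{z_k:k\ge1\}$, and (c) finishes the proof. ∎

## 5. Splitting where the orbit map is injective

Keep the hypotheses and notation of Section 3. For closed $S\subset X$, let $B_S=B/\bigcap_{x\in S}\ker\pi_x$.

We use an elementary fact: *a continuous open surjection with Hausdorff domain, whose fibres all have the same finite cardinality, is a covering map.* To see this, separate the points of one fibre by disjoint open sets. Over the intersection of their images, every fibre has exactly one point in each of these sets and no other points.

**Proposition 4.** *Let $S\subset X$ be homeomorphic to a simply connected finite CW complex, and suppose $p^{-1}(p(x))=\{x\}$ for all $x\in S$. Let $h\in C_c(G^0)$ be such that $\pi_x(h)$ is a projection of the same rank $N\ge1$ for all $x\in S$. Then the image of $h$ in $B_S$ is a sum of $N$ orthogonal projections, each of rank one at every $x\in S$.*

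*Proof.* **Step 1: restriction to $S$.** The set $S$ is closed and saturated, and $p$ is a continuous open surjection. So $p(S)$ is closed, and $p|_S$ is a homeomorphism onto it. Hence
$$Y=\{v\in G^0:[v]\in p(S)\}$$
is closed and invariant. The quotient map $G^0\to G^0/G$ is open, so the equation $p(\varphi(v))=[v]$ defines a continuous open map $\varphi:Y\to S$.

On $Y$ the function $h$ takes only the values 0 and 1. Thus $K=\{v\in Y:h(v)=1\}$ is compact and open in $Y$, and $\varphi(K)=S$. The reduction $F=G|_K$ is open in the closed subgroupoid $G|_Y$. It is a Hausdorff étale groupoid.

**Step 2: counting.** For $v\in K$ and $x=\varphi(v)$, put
$$k(v)=|[v]\cap K|,\qquad d(v)=\dim H_x(v).$$
Both numbers depend only on $x$. By Proposition 2, $\Gamma_v$ is finite and $C_v$ has exactly one irreducible representation. So $T_x$ gives an isomorphism $C_v\cong B(H_x(v))$, and $|\Gamma_v|=d(v)^2$. Consequently
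$$N=k(v)d(v),\qquad |F_v|=k(v)d(v)^2=\frac{N^2}{k(v)}.\tag{3}$$

Both $|F_v|$ and $k(v)=|r(F_v)|$ are lower semicontinuous on $K$. Indeed, the arrows in $F_v$ extend to local sections of $s$. By the Hausdorff property, distinct arrows stay distinct near $v$, and distinct ranges stay distinct.

By (3), both $k$ and $1/k$ are therefore lower semicontinuous, so $k$ is locally constant. It descends along the open map $\varphi|_K$ to a locally constant function on the connected space $S$. Hence $k$ and $d$ are constant.

**Step 3: trivializing the groupoid.** The continuous open maps $\varphi:K\to S$ and $\varphi\circ s:F\to S$ have fibres of constant cardinalities $k$ and $N^2$. They are therefore coverings, and they are trivial because $S$ is simply connected.

Let $v_1,\dots,v_k:S\to K$ be the sections of the first covering, and fix $i$. The set $G|_{v_i(S)}$ is clopen in $F$, so it is a union of sheets. Its fibre over $x$ is $\Gamma_{v_i(x)}$. Its continuous sections form a group $\Gamma$ of order $m=d^2$ under pointwise multiplication. Evaluation at any $x$ is an isomorphism $\Gamma\to\Gamma_{v_i(x)}$.

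**Step 4: making the twist constant.** For $g\in\Gamma$ and $a\in\mathcal L_{g(x)}$, we have $a^m\in\mathcal L_{v_i(x)}=\mathbb C$. The space
$$\{(x,a):x\in S,\ a\in\mathcal L_{g(x)},\ a^m=1\}$$
is an $m$-sheeted covering of $S$. Choose a continuous section $w_g$ of it. There are continuous functions $c_{g,g'}:S\to\mathbb T$ with
$$w_g(x)w_{g'}(x)=c_{g,g'}(x)\,w_{gg'}(x).$$
Apply $T_x$ and take determinants on the $d$-dimensional space $H_x(v_i(x))$. Each $\det T_x(w_g(x))$ is an $m$-th root of unity, so $c_{g,g'}(x)^{dm}=1$. Thus each $c_{g,g'}$ is constant. It also follows that $w_g^*=w_g^{m-1}$ is a constant multiple of $w_{g^{-1}}$.

**Step 5: the projections.** The sheet $g(S)$ is compact and open in $G|_Y$. Regard $w_g$ as a section on this sheet and extend it by zero to $G|_Y$. By Tietze's theorem and a partition of unity, it extends further to some $f_g\in C_c(G;\mathcal L)$.

For $x\in S$, formula (1) shows that $\pi_x(f_g)$ equals $T_x(w_g(x))$ on $H_x(v_i(x))$ and vanishes on the orthogonal complement. The representations $\pi_x$, $x\in S$, separate the elements of $B_S$. By Step 4, the images of the $f_g$ therefore span a \*-subalgebra $Q_i\subset B_S$ of dimension at most $d^2$.

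By Step 2, each $\pi_x$ maps $Q_i$ onto $B(H_x(v_i(x)))$. So $Q_i\cong M_d$, and its $d$ diagonal matrix units have rank one at every $x\in S$. Taking these for $i=1,\dots,k$ gives $kd=N$ orthogonal projections whose sum is the image of $h$. ∎

## 6. Proof of Theorem A

Let $X=\widetilde S$ and $A=C(X,\kappa^*\mathcal A)$. This algebra is separable, unital and $n$-homogeneous. Its spectrum is $X$, and its quotient over $S$ is $C(S,\mathcal A)$.

**Necessity.** Suppose $A$ is a twisted groupoid algebra of $(G,\mathcal L)$. By Lemma 1, we may assume that $G$ is étale with counting measures. Since $C_0(G^0)$ contains an approximate unit for $A$, it contains $1$. So $G^0$ is compact.

By Propositions 2 and 3, $p^{-1}(p(x))=\{x\}$ for all $x\in S$. Proposition 4 with $h=1$ gives orthogonal projections $e_1,\dots,e_n\in C(S,\mathcal A)$, of rank one everywhere, with sum 1. Then $V=\mathcal Ae_1$ is a Hermitian vector bundle of rank $n$, and left multiplication identifies $\mathcal A$ with $\operatorname{End}V$. Moreover, $V=\bigoplus_ie_iV$ is a sum of line bundles.

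**Sufficiency.** Suppose $\mathcal A=\operatorname{End}(\bigoplus_iV_i)$. Let $G$ be the product of the space $X$ with the pair groupoid on $\{1,\dots,n\}$, and put
$$\mathcal L_{(x,i,j)}=\operatorname{Hom}(V_j,V_i)_{\kappa(x)}.$$
Then $C_c(G;\mathcal L)=A$.

**The example.** Let $S=S^2\cup_2e^3$, obtained by attaching a 3-cell to $S^2$ by a map of degree 2. This complex is simply connected and $H^2(S;\mathbb Z)=0$. So every complex line bundle on $S$ is trivial.

Since $\pi_2(BPU(2))=\pi_1(PU(2))=\mathbb Z/2$, the nontrivial $M_2$-bundle on $S^2$ extends to a bundle $\mathcal A$ on $S$. This bundle is nontrivial, so it is not of the form $\operatorname{End}(V_1\oplus V_2)$. Hence $C(\widetilde S,\kappa^*\mathcal A)$ is not a twisted groupoid algebra. ∎

**Remark.** Both numbers in the example are minimal among separable unital homogeneous algebras. A 1-homogeneous algebra is commutative, so it is a groupoid algebra. Over a compact metrizable space of dimension at most 2, the Dixmier–Douady class vanishes, so every matrix bundle is some $\operatorname{End}V$. In these dimensions $V$ is the sum of a line bundle and a trivial bundle, and the sufficiency construction gives a groupoid model.

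## 7. Proof of Theorem B

**The algebra.** Let $E$ be a rank-two Hermitian vector bundle on $S^4$ with $c_2(E)\ne0$, for example the quaternionic Hopf bundle. For every $d\ge1$,
$$c_2(E^{\oplus d})=d\,c_2(E)\ne0\quad\text{in }H^4(S^4;\mathbb Z)=\mathbb Z.$$
All line bundles on $S^4$ are trivial. Therefore
$$E^{\oplus d}\text{ is not a sum of line bundles for any }d\ge1.\tag{4}$$

Let $M=(\mathbb N\times S^4)\cup\{\infty\}$ be the one-point compactification, and write $S_n=\{n\}\times S^4$. Form $X=\widetilde M$, choosing every $m_k\ne\infty$. Every neighbourhood of $\infty$ in $X$ contains $S_n$ for all large $n$.

Put $X^\circ=X\setminus\{\infty\}$. Let $E^\circ$ be the pullback of $E$ along
$$X^\circ\xrightarrow{\ \kappa\ }\mathbb N\times S^4\longrightarrow S^4,$$
and define
$$A'=C_0(X^\circ,\operatorname{End}E^\circ)+\mathbb C1.$$
This algebra is separable and unital. Its irreducible representations are the two-dimensional evaluations at points of $X^\circ$ and one character at $\infty$. Its centre is $C(X)$, and the functions $x\mapsto\|a(x)\|$ are continuous on $X$. So its spectrum is $X$.

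Suppose that a twisted groupoid algebra $B$ of an étale groupoid $G$ is Morita equivalent to $A'$. By the rescaling at the end of Lemma 1, we may use counting measures. The algebra $B$ is CCR with spectrum $X$. Propositions 2 and 3 give
$$p^{-1}(p(x))=\{x\}\qquad(x\in M).\tag{5}$$

**Step 1: a function that is a projection near $\infty$.** Choose $u$ in the closed discrete orbit $p(\infty)$. Choose $h_0\in C_c(G^0)$ with $0\le h_0\le1$, equal to 1 at $u$ and to 0 on the rest of that orbit. Then $\pi_\infty(h_0)$ is a projection of some finite rank $d\ge1$.

By continuity of norms, $\|\pi_x(h_0^2-h_0)\|<2/9$ for $x$ near $\infty$. For these $x$, the spectrum of $\pi_x(h_0)$ misses $[1/3,2/3]$.

Let $\chi:[0,1]\to[0,1]$ be continuous, equal to 0 on $[0,1/3]$ and to 1 on $[2/3,1]$. Put $h=\chi\circ h_0\in C_c(G^0)$. Then $\pi_x(h)$ is a projection for all $x$ near $\infty$, and it has rank $d$ at $\infty$.

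**Step 2: identifying its corner.** Let $\Lambda$ be a linking algebra containing $B$ and $A'$ as complementary full corners. The algebra $M_d(\Lambda)$ is CCR with spectrum $X$. Write $b(x)$ for the image of an element $b$ in the irreducible representation at $x$. Consider
$$q=\operatorname{diag}(h,0,\dots,0),\qquad e=\operatorname{diag}(1_{A'},\dots,1_{A'}).$$
Both $q(\infty)$ and $e(\infty)$ are projections of rank $d$. The image of $M_d(\Lambda)$ at $\infty$ consists of all compact operators, so there is $t\in M_d(\Lambda)$ with
$$(t^*t)(\infty)=q(\infty),\qquad(tt^*)(\infty)=e(\infty).$$
Replace $t$ by $etq$, which does not change $t(\infty)$.

Let $q_n,e_n,t_n$ be the images of $q,e,t$ in the quotient over $S_n$. Fix $n$ large. By Step 1 and continuity of norms, $q_n$ is a projection and
$$t_n=e_nt_nq_n,\qquad\|t_n^*t_n-q_n\|<1,\qquad\|t_nt_n^*-e_n\|<1.$$
Thus $t_n(t_n^*t_n)^{-1/2}$, with the inverse taken in the corner of $q_n$, is a partial isometry from $q_n$ to $e_n$. Let $\bar h$ be the image of $h$ in $B_{S_n}$. Conjugation by this partial isometry gives an isomorphism
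$$\bar h\,B_{S_n}\bar h\;\cong\;M_d(A'_{S_n})=C\big(S^4,\operatorname{End}(E^{\oplus d})\big)\tag{6}$$
that preserves ranks at each point. In particular, $\pi_x(h)$ has rank $2d$ for every $x\in S_n$.

**Step 3: the contradiction.** By (5), Proposition 4 applies to $S_n$ and $h$. It writes $\bar h$ as a sum of $2d$ orthogonal projections that have rank one everywhere. By (6), $E^{\oplus d}$ is then a sum of line bundles, contradicting (4).

Finally, Renault's theorem [R] says that a separable C\*-algebra with a Cartan subalgebra is the reduced algebra of a twisted étale Hausdorff groupoid. So $A'\otimes\mathcal K$ has no Cartan subalgebra. ∎

## 8. Scope

Theorem A settles the realization problem up to isomorphism for separable nuclear C\*-algebras and arbitrary twisted locally compact Hausdorff groupoids. Theorem B settles it up to Morita equivalence for étale Hausdorff groupoids. I make no claim about non-Hausdorff groupoids, about Morita equivalence with arbitrary non-étale groupoids, or about simple algebras.
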